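\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\title{\Large\textbf{Extending local hidden state models:\\ an exact steering criterion for two qubits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a two-qubit state has a local hidden state model. Closed-form answers were available for Bell-diagonal states and their local filterings, which form a set of measure zero. For projective measurements, we settle the question for all states in which the trusted party can steer the untrusted one to the maximally mixed state. This class has nonempty interior, and it contains the output of every qubit channel applied to the trusted half of a maximally entangled pair. The criterion is a concave maximization over three real variables. We then show that the optimal model extends to all generalized measurements on an explicit region containing an open neighbourhood of the nondegenerate Bell-diagonal states. This proves the conjectured equivalence of projective and generalized measurements for two-qubit steering on an open piece of the boundary of the unsteerable set. The conjecture for arbitrary two-qubit states remains open.
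\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the existence of classical models for quantum steering.

Alice and Bob share a state $\rho$. If Alice performs a measurement $(E_1,\ldots,E_L)$, then Bob is left with the unnormalized states
\begin{equation}\label{eq:Lambda}
\Lambda(E_j)\,,\qquad\text{where}\quad\Lambda(X):=\tr_A[(X\otimes\ii)\rho]~.
\end{equation}
Could all of these arise from a single ensemble of states on Bob's side, with Alice only choosing which label to announce? If so, $\rho$ has a \emph{local hidden state model} and is called \emph{unsteerable} \cite{Wer89,WJD07}. Two questions about such models are open already for a pair of qubits \cite{UCNG20}:
\begin{itemize}
\item[{\it(Q1)}] Which states are unsteerable by projective measurements?
\item[{\it(Q2)}] Is every such state also unsteerable by generalized measurements (POVMs)?
\end{itemize}

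For Bell-diagonal states, {\it(Q1)} was answered in \cite{JHA15,NV16}. Filtering on Bob's side transports this answer to a set of codimension three. Beyond that set there are sufficient conditions \cite{BHQB16}, and Nguyen, Nguyen and G\"uhne \cite{NNG19} gave analytic bounds and a linear program which approximates the boundary numerically. On numerical evidence they conjectured that {\it(Q2)} has a positive answer for all two-qubit states. This was proved for two-qubit Werner states by Zhang and Chitambar \cite{ZC24} and by Renner \cite{Ren24}; see \cite{ZC26} for Werner states of higher dimension. As far as we know, neither question has been answered analytically on any open piece of the boundary of the unsteerable set.

We answer {\it(Q1)} for the following class. Write
\begin{equation}\label{eq:bloch}
\rho\,=\,\frac14\Big(\ii\otimes\ii+a\cdot\sigma\otimes\ii+\ii\otimes b\cdot\sigma+\sum_{i,k}T_{ik}\,\sigma_i\otimes\sigma_k\Big)~,
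\end{equation}
and call $\rho$ \emph{balanced} if $TT^T\geq aa^T$. This holds in particular whenever Alice's marginal is maximally mixed. Let $\av{\cdot}$ denote the average over a uniformly distributed unit vector in $\R^3$, and define
\begin{align}
\kappa(\rho)&:=\max_{|x|\leq1}g_\rho(x)\,,\qquad g_\rho(x):=\frac{2\,\av{\sqrt{\theta^TM(x)\,\theta}\,}}{1+b\cdot x}~,\label{eq:kappa}\\
M(x)&:=(a+Tx)(a+Tx)^T+(1-|x|^2)(TT^T-aa^T)~.\nonumber
\end{align}
Our first main result (Theorem \ref{th:criterion}) is that a balanced state is unsteerable by projective measurements iff $\kappa(\rho)\leq1$. The second (Theorem \ref{th:povm} and Corollary \ref{cor:open}) is that the same inequality decides steerability by all POVMs on a smaller set, which still has full dimension and crosses the steering boundary. We do not decide {\it(Q1)} for all unbalanced states, nor {\it(Q2)} for all balanced ones.

The separation argument in Section \ref{sec:approx} follows the work of Heinosaari, Jivulescu, Reeb and Wolf on extensions of quantum operations \cite{HJRW12}. They apply the separating hyperplane theorem so that the absence of a witness yields arbitrarily good approximate extensions, and they obtain exact extensions from a normalization which keeps the approximations bounded. Alice's announcement is a channel on a commutative algebra whose action is prescribed on a subspace, so the same two steps are available here. They produce a model whose only obstructions are positive matrices on Bob's side. For balanced states, each obstruction turns out to be a filter after which a linear steering inequality is violated.

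Several ingredients are known. The hemisphere response goes back to \cite{Wer89}, and for Bell-diagonal states our ensemble is that of \cite{JHA15}. Necessity of $\kappa\leq1$ combines the linear inequalities of \cite{CJWR09,JHA15} with invariance under Bob's filters \cite{QVC15,NNG19}. What is new is the matching model and its extension to POVMs. We claim no priority for the Bell-diagonal case on its own.

\medskip

Section \ref{sec:basic} recalls the dual description of models and the action of filters. Section \ref{sec:approx} constructs approximate models and passes to exact ones. Section \ref{sec:criterion} proves the criterion and gives examples. Section \ref{sec:povm} treats generalized measurements, using an inequality for convex cones that is proved in Appendix \ref{app:cones}.

\section{Basic concepts and preliminary observations}\label{sec:basic}

Alice's system is always a qubit. We assume that Bob's marginal $\rho_B=\Lambda(\ii)$ is invertible; for two qubits this only excludes some product states. For $r\in\R^3$ put $R_r:=\Lambda(r\cdot\sigma)$. We write $\hat y:=y/|y|$ and will use the elementary averages
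\begin{equation}\label{eq:averages}
\av{|y\cdot\theta|}=\frac{|y|}2\,,\qquad\av{1_{\{y\cdot\theta>0\}}\,\theta}=\frac{\hat y}4\,,\qquad\av{|y\cdot\theta|\,\theta\theta^T}=\frac{|y|}8\,(\ii+\hat y\hat y^T)~.
\end{equation}

\subsection{Models and witnesses}

\begin{definition}[Local hidden state model]
An \emph{ensemble} is an integrable random positive matrix $W$ on Bob's system with $\E W=\rho_B$. It \emph{reproduces} a POVM $(E_j)_{j=1}^L$ if there are random variables $p_j\geq0$ on the same probability space with $\sum_jp_j=1$ and $\E[p_jW]=\Lambda(E_j)$ for all $j$. The state is \emph{unsteerable} by a class of measurements if one ensemble reproduces all of them.
\end{definition}

The following dual description is known \cite{NMVJ18}.

\begin{proposition}[Witnesses]\label{prop:dual}
An ensemble $W$ reproduces $(E_j)$ iff
\begin{equation}\label{eq:dual}
\sum_j\tr[Z_j\Lambda(E_j)]~\leq~\E\max_j\tr[Z_jW]
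\end{equation}
for all Hermitian $Z_1,\ldots,Z_L$. For any class of measurements, the unsteerable states form a closed set.
\end{proposition}

\begin{proof}
The admissible tuples $(p_j)$ form a weak$^*$ compact convex subset of $(L^\infty)^L$. The tuples $(\E[p_jW])_j$ therefore form a compact convex set. Its support function is the right-hand side of \eqref{eq:dual}, which gives the first claim.

That right-hand side depends only on the law of $W/\tr W$ under the probability measure weighted by $\tr W$. These laws live on Bob's compact state space. Along a convergent sequence of unsteerable states they thus have a weakly convergent subsequence, and both the barycentre condition and \eqref{eq:dual} pass to the limit.
\end{proof}

\subsection{Filters and balanced states}

Let Bob's system be a qubit as well, and abbreviate $(t\ii+v\cdot\sigma)/2$ by $(t,v)$. Then
\begin{equation}\label{eq:R}
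\rho_B=(1,b)\,,\qquad R_\theta=(a\cdot\theta,\,T^T\theta)~.
\end{equation}
So $\rho$ is balanced iff $\det R_\theta\leq0$ for all $\theta$. Equivalently, $a=T\ell$ for some $|\ell|\leq1$. Operationally, Bob's effect $(\ii-\ell\cdot\sigma)/2$ then leaves Alice maximally mixed, so that her steering ellipsoid \cite{JPJR14} contains the origin. The conditions $\det T\neq0$ and $|T^{-1}a|<1$ describe an open set of balanced states.

For invertible $F$, let $\rho^F$ be the normalization of $(\ii\otimes F)\rho(\ii\otimes F^\dagger)$. Replacing $W$ by $FWF^\dagger/\tr[F\rho_BF^\dagger]$ shows that $\rho^F$ is unsteerable iff $\rho$ is, for any class of measurements. Filters also preserve the sign of $\det R_\theta$, and hence the class of balanced states.

\begin{lemma}[Meaning of $g_\rho$]\label{lem:filter}
If $F^\dagger F$ is proportional to $\tau=\ii+x\cdot\sigma$ with $|x|<1$, then $g_\rho(x)=g_{\rho^F}(0)$. In particular $\kappa(\rho^F)=\kappa(\rho)$. If $\rho$ is balanced, then for all $|x|\leq1$
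\begin{equation}\label{eq:tracenorm}
g_\rho(x)\,=\,\frac{2\,\av{\|\tau^{1/2}R_\theta\tau^{1/2}\|_1}}{\tr[\tau\rho_B]}~.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $F^\dagger F=\tau$. The matrices $FR_\theta F^\dagger$ and $\tau^{1/2}R_\theta\tau^{1/2}$ are unitarily equivalent, and the squared difference of their two eigenvalues is
\[
(\tr[\tau R_\theta])^2-4\det\tau\,\det R_\theta\,=\,\theta^TM(x)\,\theta~.
\]
Moreover $\tr[\tau\rho_B]=1+b\cdot x$. So $g_\rho(x)$ is twice the average eigenvalue difference of the matrices $R_\theta$ belonging to $\rho^F$, which is $g_{\rho^F}(0)$. By continuity $\kappa(\rho)=\sup_Fg_{\rho^F}(0)$, and this is invariant under filters. Finally, if a Hermitian $2\times2$ matrix has nonpositive determinant, then its eigenvalue difference equals its trace norm.
\end{proof}

\section{Approximative models}\label{sec:approx}

In this section Bob's dimension is arbitrary. Suppose that the hidden variable is a uniform unit vector $\theta$ and that Alice answers the measurement of $n\cdot\sigma$ by the sign of $n\cdot\theta$. This prescribes the odd part of $W(\theta)$. The even part is free, but it has to make $W$ positive while having the correct average. The next theorem gives a condition under which this is possible in the limit.

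\begin{theorem}[Completion of the hemisphere model]\label{th:model}
Let $\rho$ be a state on $\C^2\otimes\C^d$ and
\[
\kappa^+(\rho)\,:=\,\max_{\tau\geq0,\ \tau\neq0}\frac{2\,\av{\|\tau^{1/2}R_\theta\tau^{1/2}\|_1}}{\tr[\tau\rho_B]}~.
\]
If $\kappa^+(\rho)\leq1$, then $\rho$ is unsteerable by projective measurements.
\end{theorem}

\begin{proof}
Call a bounded measurable Hermitian-valued function $Y$ on the sphere \emph{admissible} if it is even and $Y(\theta)\geq\pm2R_\theta$ for all $\theta$. Let $\cY$ be the set of averages $\av Y$ of admissible functions. It is convex, consists of positive matrices, and is stable under adding positive matrices. For $\tau>0$ the function
\[
Y_\tau(\theta)\,:=\,2\,\tau^{-1/2}\,\big|\tau^{1/2}R_\theta\tau^{1/2}\big|\,\tau^{-1/2}
\]
is admissible and satisfies
\begin{equation}\label{eq:Ytau}
\tr[\tau\av{Y_\tau}]\,=\,2\,\av{\|\tau^{1/2}R_\theta\tau^{1/2}\|_1}\,\leq\,\kappa^+\tr[\tau\rho_B]~.
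\end{equation}

We claim that $t\rho_B\in\cY$ for every $t>\kappa^+$. Otherwise the separating hyperplane theorem gives a Hermitian $\tau\neq0$ with $\tr[\tau Y]\geq t\tr[\tau\rho_B]$ for all $Y\in\cY$. Stability under adding positive matrices forces $\tau\geq0$. With $\tau_\epsilon:=\tau+\epsilon\ii$, Eq.~\eqref{eq:Ytau} yields
\[
t\tr[\tau\rho_B]\,\leq\,\tr[\tau\av{Y_{\tau_\epsilon}}]\,\leq\,\tr[\tau_\epsilon\av{Y_{\tau_\epsilon}}]\,\leq\,\kappa^+\tr[\tau_\epsilon\rho_B]~.
\]
Letting $\epsilon\to0$ gives $t\leq\kappa^+$, because $\tr[\tau\rho_B]>0$. This proves the claim.

Now let $t>1$ and choose an admissible $Y$ with $\av Y=t\rho_B$. Then $W(\theta):=(Y(\theta)+2R_\theta)/t$ is positive and has average $\rho_B$. Since $Y$ is even and $R_\theta$ is linear in $\theta$, Eq.~\eqref{eq:averages} shows that
\[
\av{1_{\{n\cdot\theta>0\}}W}\,=\,\frac12\Big(\rho_B+\frac1tR_n\Big)
\]
for each unit vector $n$. This is Bob's conditional state for the effect $(\ii+n\cdot\sigma)/2$ in the state $\rho^{(1/t)}$, where
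\begin{equation}\label{eq:noise}
\rho^{(q)}\,:=\,q\rho+(1-q)\,\tfrac{\ii}2\otimes\rho_B~.
\end{equation}
So $\rho^{(1/t)}$ is unsteerable by projective measurements for all $t>1$. Proposition \ref{prop:dual} allows the limit $t\to1$.
\end{proof}

\begin{remark}[Concavity]\label{rem:concave}
Any admissible $Y$ satisfies $\tr[\tau Y(\theta)]\geq2\|\tau^{1/2}R_\theta\tau^{1/2}\|_1$. Together with \eqref{eq:Ytau}, this exhibits the numerator of $\kappa^+$ as an infimum of linear functions of $\tau>0$. It is therefore concave. Normalizing $\tr[\tau\rho_B]=1$ turns the computation of $\kappa^+$ into a concave maximization, over three real variables when $d=2$.
\end{remark}

\section{The criterion for projective measurements}\label{sec:criterion}

From now on both systems are qubits.

\begin{theorem}[Exact steering criterion]\label{th:criterion}
Let $\rho$ be a two-qubit state with invertible $\rho_B$. If $\rho$ is unsteerable by projective measurements, then $\kappa(\rho)\leq1$. If $\rho$ is balanced, then the converse holds as well.
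\end{theorem}

\begin{proof}
For balanced states $\kappa=\kappa^+$ by \eqref{eq:tracenorm}, so the converse is Theorem \ref{th:model}.

Let $\rho$ be unsteerable, with ensemble $W=(w,v)$. Then $|v|\leq w$ and $\E w=1$. Given a unit vector $\eta$, choose a unit vector $n$ with $n\cdot T\eta=|T\eta|$. Apply \eqref{eq:dual} to the measurement $(\ii\pm n\cdot\sigma)/2$ with $Z_\pm=\pm\eta\cdot\sigma$. This gives $|T\eta|\leq\E|\eta\cdot v|$. Averaging over $\eta$, and using that $T$ and $T^T$ have the same singular values, we obtain
\[
g_\rho(0)\,=\,2\av{|T^T\theta|}\,=\,2\av{|T\eta|}\,\leq\,\E|v|\,\leq\,1~.
\]
The same applies to every $\rho^F$. By Lemma \ref{lem:filter} and continuity, $g_\rho(x)\leq1$ for all $|x|\leq1$.
\end{proof}

The noise \eqref{eq:noise} preserves balance and multiplies $\kappa$ by $q$. Hence the critical visibility of a steerable balanced state is exactly $1/\kappa(\rho)$. Setting $a=0$ gives an answer for all qubit channels.

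\begin{corollary}[Steering through a qubit channel]\label{cor:channel}
Let a channel act on Bloch vectors as $r\mapsto Kr+b$ with $|b|<1$, and apply it to Bob's half of a maximally entangled pair. The resulting state is steerable by projective measurements iff
\[
2\,\av{\sqrt{|K\theta|^2-|x\times K\theta|^2}\,}~>~1+b\cdot x\qquad\text{for some}~|x|\leq1~.
\]
\end{corollary}

\begin{proof}
Here $a=0$, and $T^T$ equals $K$ times an orthogonal matrix. With $y=T^T\theta$ we have $\theta^TM(x)\theta=(x\cdot y)^2+(1-|x|^2)|y|^2=|y|^2-|x\times y|^2$.
\end{proof}

\begin{example}[Exact boundary of one-way steering]\label{ex:oneway}
Let $\psi$ be the projection onto $\cos\chi\,|00\rangle+\sin\chi\,|11\rangle$, with $c:=\cos2\chi\in[0,1)$, and consider
\[
\rho\,=\,p\,\psi+(1-p)\,\psi_A\otimes\tfrac\ii2~.
\]
This is a Werner state filtered on Alice's side, so Bob can steer Alice by projective measurements iff $p>1/2$. In the other direction, \cite{BHQB16} proved unsteerability for $c^2\geq(2p-1)/((2-p)p^3)$. For small $c$ this reads $p\leq1/2+3c^2/32+O(c^4)$.

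We have $a=ce_3$, $b=pce_3$ and $T=p\,\mathrm{diag}(\sqrt{1-c^2},-\sqrt{1-c^2},1)$, so the state is balanced iff $c\leq p$. In that case the maximizers of $g_\rho$ form a convex set by Remark \ref{rem:concave}. This set is invariant under rotations about $e_3$, so it contains a point $x=te_3$. For $c\leq p$, Alice can therefore steer Bob by projective measurements iff
\[
2\int_0^1\sqrt{p^2(1-c^2)(1-t^2)(1-z^2)+(p+ct)^2z^2}\,dz~>~1+pct
\]
for some $t\in[-1,1]$. Expansion at $c=t=0$ gives
\[
g_\rho(te_3)\,=\,2p\Big[1-\frac{c^2+t^2}3+\Big(\frac1{3p}-p\Big)ct\Big]+O(c^4+t^4)~.
\]
Near $p=1/2$ the maximum is attained at $t\approx c/4$, and the true threshold is
\[
p\,=\,\frac12+\frac5{32}\,c^2+O(c^4)~.
\]
By Corollary \ref{cor:open} below, for small $c$ this is also the threshold for POVMs.
\end{example}

\section{Extension to generalized measurements}\label{sec:povm}

An ensemble that reproduces all projective measurements need not reproduce all POVMs \cite{ZC24}. We thus have to use the particular form of the optimal ensemble. Write $s_{\min}(T)$ for the smallest singular value of $T$.

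\begin{theorem}[POVMs give no advantage]\label{th:povm}
Let $\rho$ be a two-qubit state with invertible $\rho_B$ and $T$. Suppose that $g_\rho$ attains its maximum at $x=0$, and that $\ell:=T^{-1}a$ satisfies
\begin{equation}\label{eq:small}
5\,|\ell|~\leq~s_{\min}(T)/\kappa(\rho)~.
\end{equation}
Then, for $\rho$ and for each of its filtered versions $\rho^F$, the following are equivalent:
\begin{itemize}
\item[(i)] the state is unsteerable by all POVMs;
\item[(ii)] the state is unsteerable by projective measurements;
\item[(iii)] $\kappa(\rho)\leq1$.
\end{itemize}
\end{theorem}

The assumption on the maximum only fixes the filter: by Lemma \ref{lem:filter}, any maximizer with $|x|<1$ can be moved to the origin. The assumptions of the theorem are in force throughout subsections \ref{sub:ensemble} and \ref{sub:partitions}.

\subsection{The optimal ensemble and its conical parts}\label{sub:ensemble}

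Put $y=y(\theta):=T^T\theta$, so that $a\cdot\theta=\ell\cdot y$. We have $\kappa=g_\rho(0)=2\av{|y|}\geq2s_{\min}(T)$, and hence $|\ell|\leq1/10$ by \eqref{eq:small}. From \eqref{eq:R},
\[
|R_\theta|\,=\,\big(|y|,\,(\ell\cdot y)\,\hat y\big)~.
\]
Since $\theta^TM(x)\theta=|y|^2+2(\ell\cdot y)(x\cdot y)+O(|x|^2)$, the vanishing of the gradient of $g_\rho$ at $0$ means that $\kappa b=2\av{(\ell\cdot y)\hat y}$. Consequently
\begin{equation}\label{eq:stationary}
2\,\av{|R_\theta|}\,=\,\kappa\rho_B\qquad\text{and}\qquad|b|\leq|\ell|~.
\end{equation}
Define
\begin{equation}\label{eq:W}
W(\theta)\,:=\,2|R_\theta|+2R_\theta\,=\,2\,(|y|+\ell\cdot y)\,(1,\hat y)\,\geq\,0~,
\end{equation}
and let $\widetilde\Lambda(t\ii+r\cdot\sigma):=\kappa t\rho_B+R_r$. Then $\av W=\widetilde\Lambda(\ii)$. We will show that $W$ reproduces $\widetilde\Lambda$ on every POVM.

The map $\widetilde\Lambda$ is invertible, because $\det\rho_B>0$ whereas $\det R_r<0$ for $r\neq0$. Let $\cK$ be the image under $\widetilde\Lambda$ of the cone of positive matrices. Positive definite matrices are mapped to its interior, and singular positive matrices to its boundary.

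\begin{lemma}\label{lem:interior}
If $|c|\leq3|\ell|$, then $(1,c)$ is an interior point of $\cK$.
\end{lemma}

\begin{proof}
Write $(1,c)=\widetilde\Lambda(t\ii+r\cdot\sigma)$ and $z:=T^Tr$. Then $\kappa t=1-\ell\cdot z$ and $z=c-\kappa tb$. By \eqref{eq:stationary},
\[
|z|\,\leq\,3|\ell|+|\ell|\,(1+|\ell||z|)~.
\]
As $|\ell|\leq1/10$, this gives $|z|\leq4.1\,|\ell|$ and $\kappa t\geq0.95$. On the other hand $\kappa|r|\leq\kappa|z|/s_{\min}(T)\leq0.82$ by \eqref{eq:small}. So $|r|<t$.
\end{proof}

In particular $(1,0)$ lies in the interior of the closed pointed convex cone $\cK$. There is thus a sublinear function $N:\R^3\to\R$ with
\[
\cK=\{(t,v)\,|\,t\geq N(v)\}\,,\qquad\mathrm{int}\,\cK=\{(t,v)\,|\,t>N(v)\}~.
\]
For a measurable function $0\leq p\leq1$ on the sphere, write $\av{pW}=(w(p),v(p))$. By \eqref{eq:W},
\begin{equation}\label{eq:v}
v(p)\,=\,2\,\av{p\,(1+\ell\cdot\hat y)\,T^T\theta}~.
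\end{equation}
We identify sets with their indicator functions. A \emph{cone} will mean an intersection of finitely many closed half-spaces through the origin of $\R^3$. It is \emph{proper} if it is not the whole space.

\begin{proposition}[Mass of a conical part]\label{prop:cone}
Every proper cone $\Omega$ satisfies $w(\Omega)\leq N(v(\Omega))$.
\end{proposition}

\begin{proof}
For unit vectors $\eta$ let $c_\eta:=4(\ell\cdot\eta)\eta-\ell$. Then $|c_\eta|\leq3|\ell|$, so $(1,c_\eta)\in\cK$ by Lemma \ref{lem:interior}. Averaging over $\eta$ with the help of \eqref{eq:averages} gives
\begin{equation}\label{eq:cosine}
|R_\theta|\,=\,2\,\av{|T\eta\cdot\theta|\,(1,c_\eta)}_\eta~.
\end{equation}
Put $u:=2\av{1_\Omega\,\theta}$ and $h(e):=2\av{1_\Omega\,|e\cdot\theta|}$. Eqs.~\eqref{eq:stationary}, \eqref{eq:W} and \eqref{eq:cosine} yield
\[
\av{1_\Omega W}=R_u+2\av{h(T\eta)\,(1,c_\eta)}_\eta\,,\qquad\kappa\rho_B=2\av{|T\eta|\,(1,c_\eta)}_\eta~.
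\]
Therefore
\[
\widetilde\Lambda\big(|u|\ii+u\cdot\sigma\big)\,=\,\av{1_\Omega W}+2\,\av{\big(|u||T\eta|-h(T\eta)\big)\,(1,c_\eta)}_\eta~.
\]
By Lemma \ref{lem:crofton} in Appendix \ref{app:cones} we have $h(e)\leq|u||e|$ for all $e$, so the last term belongs to $\cK$. The left-hand side lies on the boundary of $\cK$. Hence $\av{1_\Omega W}$ is not an interior point of $\cK$, which is the assertion.
\end{proof}

\subsection{Partitions with prescribed moments}\label{sub:partitions}

Let $\Omega$ be a cone, proper or not. A \emph{partition} of $\Omega$ is a tuple of measurable functions $p_1,\ldots,p_L\geq0$ on the sphere with $\sum_jp_j=1_\Omega$ almost everywhere. It \emph{realizes} the tuple $(v(p_j))_{j=1}^L$. The realizable tuples form a compact convex set $\cV_L(\Omega)$ in the affine space $\{\sum_jv_j=v(\Omega)\}$. Boundary points of $\cV_L(\Omega)$ are taken relative to this affine space.

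\begin{lemma}[Boundary points split]\label{lem:split}
Let $L\geq2$ and let $(v_j)$ be a boundary point of $\cV_L(\Omega)$. Then the indices can be divided into at least two nonempty groups $I$, and $\Omega$ can be divided up to null sets into proper cones $\Omega_I$, such that $(v_j)_{j\in I}\in\cV_{|I|}(\Omega_I)$. Moreover,
\begin{equation}\label{eq:groups}
w(\Omega_I)~\leq~\sum_{j\in I}N(v_j)\qquad\text{for each}~I~.
\end{equation}
\end{lemma}

\begin{proof}
A supporting hyperplane gives vectors $k_j\in\R^3$, not all equal, such that $(v_j)$ maximizes $\sum_jk_j\cdot v_j$ on $\cV_L(\Omega)$. The weight $1+\ell\cdot\hat y$ in \eqref{eq:v} is strictly positive. So in any partition realizing $(v_j)$, the function $p_j$ vanishes almost everywhere outside
\[
\{\theta\in\Omega\,|\,Tk_j\cdot\theta\geq Tk_i\cdot\theta~\text{for all}~i\}~.
\]
Group together the indices with equal $k_j$, and let $\Omega_I$ be the corresponding cones. Since $T$ is invertible, these cones are proper and overlap only in null sets. Finally, \eqref{eq:groups} follows from Proposition \ref{prop:cone} and the subadditivity of $N$.
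\end{proof}

\begin{proposition}[Distributing the mass]\label{prop:mass}
Let $(v_j)\in\cV_L(\Omega)$ and $w(\Omega)\leq\sum_jN(v_j)$. Then $(v_j)$ is realized by a partition with $w(p_j)\leq N(v_j)$ for all $j$.
\end{proposition}

\begin{proof}
We use induction on $L$, for all cones at once. The case $L=1$ is the hypothesis. Let $L\geq2$.

We first show that, for each index $i$, some realizing partition satisfies the required inequalities for all $j\neq i$. If $v_j=0$ for all $j\neq i$, take $p_i=1_\Omega$. Otherwise set
\[
v_j(s):=sv_j\quad(j\neq i)\,,\qquad v_i(s):=v(\Omega)-s\sum_{j\neq i}v_j~.
\]
By compactness there is a largest $s\geq1$ for which this tuple is realizable, and it is then a boundary point. Apply Lemma \ref{lem:split}. Each group has fewer than $L$ elements and satisfies \eqref{eq:groups}. By induction, $(v_j(s))$ is therefore realized by a partition $(q_j)$ of $\Omega$ with $w(q_j)\leq N(v_j(s))$ for all $j$. The functions $p_j:=q_j/s$ for $j\neq i$ and $p_i:=1_\Omega-\sum_{j\neq i}p_j$ have the desired property.

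The mass vectors $(w(p_j))_j$ of all partitions realizing $(v_j)$ form a compact convex set. If none of them were bounded componentwise by $(N(v_j))_j$, then separation would give numbers $\beta_j\geq0$ with
\[
\sum_j\beta_j\big(w(p_j)-N(v_j)\big)~>~0
\]
for every such partition. Choose $i$ with $\beta_i$ minimal and take the partition constructed above. The sum then equals
\[
\sum_{j\neq i}(\beta_j-\beta_i)\big(w(p_j)-N(v_j)\big)+\beta_i\Big(w(\Omega)-\sum_jN(v_j)\Big)~\leq~0~,
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:povm} and an open set of states}

\begin{proof}[Proof of Theorem \ref{th:povm}]
All three statements are invariant under filters, so it suffices to consider $\rho$. The implication {\it(i)}$\,\Rightarrow\,${\it(ii)} is trivial, and {\it(ii)}$\,\Rightarrow\,${\it(iii)} is part of Theorem \ref{th:criterion}.

Assume {\it(iii)} and let $(E_j)_{j=1}^L$ be a POVM. Every POVM is a coarse-graining of one with rank-one effects, so we may assume that all $E_j$ have rank one. Then $L\geq2$, and $\widetilde\Lambda(E_j)$ lies on the boundary of $\cK$. Thus $\widetilde\Lambda(E_j)=(N(v_j),v_j)$ with
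\begin{equation}\label{eq:sums}
\sum_jN(v_j)=\kappa=w(\R^3)\,,\qquad\sum_jv_j=\kappa b=v(\R^3)~.
\end{equation}
Also $N(\kappa b)<\kappa$, since $\widetilde\Lambda(\ii)$ is an interior point of $\cK$.

We show that $(v_j)\in\cV_L(\R^3)$. Consider the tuples $v_j(s):=(1-s)\kappa b/L+sv_j$ for $s\in[0,1]$. At $s=0$ the tuple is realized by constant functions. If it is not realizable at $s=1$, then it is a boundary point of $\cV_L(\R^3)$ for some $s<1$. Summing \eqref{eq:groups} over the groups leads to the contradiction
\[
\kappa~\leq~\sum_jN(v_j(s))~\leq~(1-s)N(\kappa b)+s\kappa~<~\kappa~.
\]

Proposition \ref{prop:mass} now gives a partition of the sphere with $v(p_j)=v_j$ and $w(p_j)\leq N(v_j)$. By \eqref{eq:sums} all these inequalities are equalities, so $\av{p_jW}=\widetilde\Lambda(E_j)$. Finally,
\[
\Lambda(E_j)\,=\,\widetilde\Lambda(E_j)+(1-\kappa)\,\frac{\tr E_j}2\,\rho_B~.
\]
As $\kappa\leq1$, we can supplement $W$ by the hidden state $\rho_B$ with weight $1-\kappa$, for which Alice announces $j$ with probability $\tr E_j/2$. The resulting ensemble does not depend on the POVM, and {\it(i)} follows.
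\end{proof}

\begin{corollary}[Equivalence on an open set]\label{cor:open}
Let $\rho_0$ be a two-qubit state with maximally mixed marginals and invertible correlation matrix. Then $\rho_0$ has a neighbourhood in the set of all two-qubit states on which steerability by POVMs, steerability by projective measurements, and the inequality $\kappa>1$ are equivalent.
\end{corollary}

\begin{proof}
For $\rho_0$ we have $g_{\rho_0}(x)=2\av{\sqrt{|y|^2-|x\times y|^2}\,}$, so $x=0$ is the unique maximizer. The function $g_\rho(x)$ is jointly continuous near $\rho_0$, and the unit ball is compact. Hence all maximizers $x$ of $g_\rho$ tend to $0$ as $\rho\to\rho_0$.

Filter $\rho$ with $F=(\ii+x\cdot\sigma)^{1/2}$ for such a maximizer. By Lemma \ref{lem:filter}, $g_{\rho^F}$ is maximal at the origin. Since $\rho^F\to\rho_0$, the left-hand side of \eqref{eq:small} for $\rho^F$ tends to zero, while the right-hand side has a positive limit. Theorem \ref{th:povm} therefore applies to $\rho^F$, and so to $\rho$, once $\rho$ is close enough to $\rho_0$.
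\end{proof}

Taking for $\rho_0$ the Werner state of visibility $1/2$, or any other state as above with $\kappa(\rho_0)=1$, gives an open piece of the steering boundary on which {\it(Q1)} and {\it(Q2)} are both answered.

\begin{remark}[What remains open]
For unbalanced states, Theorems \ref{th:model} and \ref{th:criterion} leave undecided the range $\kappa\leq1<\kappa^+$. For balanced states, the constant in \eqref{eq:small} has not been optimized. Apart from ensuring $|\ell|<1$, that condition is used only to place $(1,0)$ in the interior of $\cK$ and the points $(1,c_\eta)$ in $\cK$. Our argument does not reach all $|\ell|\leq1$.
\end{remark}

\appendix

\section{An inequality for convex cones}\label{app:cones}

\begin{lemma}\label{lem:crofton}
For every proper cone $\Omega\subset\R^3$ and every $e\in\R^3$,
\[
\av{1_\Omega\,|e\cdot\theta|}~\leq~|e|\,\big|\av{1_\Omega\,\theta}\big|~.
\]
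\end{lemma}

\begin{proof}
Assume $e\neq0$. Let $\Omega_\pm:=\Omega\cap\{\pm e\cdot\theta>0\}$ and $u_\pm:=\av{1_{\Omega_\pm}\theta}$. The left-hand side equals $e\cdot(u_+-u_-)$, and the right-hand side equals $|e|\,|u_++u_-|$. It thus suffices to show that $u_+\cdot u_-\geq0$.

For independent uniform unit vectors $\theta,\theta'$ we have
\[
u_+\cdot u_-\,=\,\E\big[1_{\Omega_+}(\theta)\,1_{\Omega_-}(\theta')\;\theta\cdot\theta'\big]~.
\]
The law of $(\theta,\theta')$ is rotation invariant, and the angle between the two vectors has density proportional to its sine. The same law is therefore obtained by choosing a uniformly random great circle and then two points on it whose arc positions $\varphi,\varphi'$ have joint density proportional to $|\sin(\varphi-\varphi')|$. This is the spherical Blaschke--Petkantschin formula of integral geometry.

Since $\Omega$ is convex and contained in a half-space, almost every great circle meets it in a possibly empty arc of length at most $\pi$, up to a null set. If this arc meets both $\Omega_+$ and $\Omega_-$, it consists of two adjacent arcs of lengths $\alpha$ and $\beta$ with $\alpha+\beta\leq\pi$. Up to a positive constant, the contribution of this great circle is
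\[
\int_0^\alpha\!\!\int_0^\beta\cos(s+t)\sin(s+t)\,dt\,ds\,=\,\tfrac12\sin\alpha\,\sin\beta\,\sin(\alpha+\beta)\,\geq\,0~.
\]
All other great circles contribute zero.
\end{proof}

\begin{thebibliography}{BHQB16}

\bibitem[BHQB16]{BHQB16}
J.~Bowles, F.~Hirsch, M.~T.~Quintino, N.~Brunner, ``Sufficient criterion for guaranteeing that a two-qubit state is unsteerable'', Physical Review A 93, 022121 (2016).

\bibitem[CJWR09]{CJWR09}
E.~G.~Cavalcanti, S.~J.~Jones, H.~M.~Wiseman, M.~D.~Reid, ``Experimental criteria for steering and the Einstein-Podolsky-Rosen paradox'', Physical Review A 80, 032112 (2009).

\bibitem[HJRW12]{HJRW12}
T.~Heinosaari, M.~A.~Jivulescu, D.~Reeb, M.~M.~Wolf, ``Extending quantum operations'', Journal of Mathematical Physics 53, 102208 (2012).

\bibitem[JHA$^+$15]{JHA15}
S.~Jevtic, M.~J.~W.~Hall, M.~R.~Anderson, M.~Zwierz, H.~M.~Wiseman, ``Einstein-Podolsky-Rosen steering and the steering ellipsoid'', Journal of the Optical Society of America B 32, A40 (2015).

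\bibitem[JPJR14]{JPJR14}
S.~Jevtic, M.~Pusey, D.~Jennings, T.~Rudolph, ``Quantum steering ellipsoids'', Physical Review Letters 113, 020402 (2014).

\bibitem[NMVJ18]{NMVJ18}
H.~C.~Nguyen, A.~Milne, T.~Vu, S.~Jevtic, ``Quantum steering with positive operator valued measures'', Journal of Physics A 51, 355302 (2018).

\bibitem[NNG19]{NNG19}
H.~C.~Nguyen, H.-V.~Nguyen, O.~G\"uhne, ``Geometry of Einstein-Podolsky-Rosen correlations'', Physical Review Letters 122, 240401 (2019).

\bibitem[NV16]{NV16}
H.~C.~Nguyen, T.~Vu, ``Necessary and sufficient condition for steerability of two-qubit states by the geometry of steering outcomes'', Europhysics Letters 115, 10003 (2016).

\bibitem[QVC$^+$15]{QVC15}
M.~T.~Quintino, T.~V\'ertesi, D.~Cavalcanti, R.~Augusiak, M.~Demianowicz, A.~Ac\'in, N.~Brunner, ``Inequivalence of entanglement, steering, and Bell nonlocality for general measurements'', Physical Review A 92, 032107 (2015).

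\bibitem[Ren24]{Ren24}
M.~J.~Renner, ``Compatibility of generalized noisy qubit measurements'', Physical Review Letters 132, 250202 (2024).

\bibitem[UCNG20]{UCNG20}
R.~Uola, A.~C.~S.~Costa, H.~C.~Nguyen, O.~G\"uhne, ``Quantum steering'', Reviews of Modern Physics 92, 015001 (2020).

\bibitem[Wer89]{Wer89}
R.~F.~Werner, ``Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model'', Physical Review A 40, 4277 (1989).

\bibitem[WJD07]{WJD07}
H.~M.~Wiseman, S.~J.~Jones, A.~C.~Doherty, ``Steering, entanglement, nonlocality, and the Einstein-Podolsky-Rosen paradox'', Physical Review Letters 98, 140402 (2007).

\bibitem[ZC24]{ZC24}
Y.~Zhang, E.~Chitambar, ``Exact steering bound for two-qubit Werner states'', Physical Review Letters 132, 250201 (2024).

\bibitem[ZC26]{ZC26}
Y.-X.~Zhang, J.-L.~Chen, ``Exact POVM steering bound for high-dimensional Werner states'', arXiv:2612.03902.

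\end{thebibliography}

\end{document}
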